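\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{theo}{Theorem}
\newtheorem{defi}[theo]{Definition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Id}{\mathbb{I}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\Kil}{\mathcal{K}}
\newcommand{\Dom}{\mathcal{D}}
\newcommand{\ind}{\mathcal{I}}
\newcommand{\iso}{\mathcal{T}}
\newcommand{\vn}{\mathscr{R}(\Gamma)}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\Ran}{\operatorname{Ran}}

\title{One-Sided Bounds and $\ell_2$-Linear Independence\\
in Noncommutative Shift-Invariant Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

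\begin{document}
\maketitle

\begin{abstract}
Barbieri, Hern\'andez and Paternostro characterized the Riesz and frame sequences of orbits of a dual integrable representation by modular conditions on the generators. We extend this correspondence to every unitary representation of a countable group, to each bound taken separately, to minimality, and to $\ell_2$-linear independence. In particular, the orbits of finitely many vectors are $\ell_2$-linearly independent in every order if and only if the dual integrable parts of these vectors are linearly independent over the group von Neumann algebra. The order cannot be prescribed: Saliani's theorem on integer translates fails in every dimension $d\geq2$ for summation over cubes, balls, or any other expanding sequence of symmetric convex bodies.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper is concerned with reading the properties of a system of orbits
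\[
E=\{\Pi(\gamma)\phi_j:\gamma\in\Gamma,\ j\in\ind\}
\]
from its generators, where $\Pi$ is a unitary representation of a countable group $\Gamma$. For Riesz and frame sequences of integer translates the model is Bownik's fiberization theorem \cite{Bow}. For dual integrable representations, single orbits were treated in \cite{HSWW} when $\Gamma$ is abelian and in \cite{BHPar} in general. The main theorem of Barbieri, Hern\'andez and Paternostro \cite[Th.~6]{BHP15} covers countable families: $E$ is a Riesz or frame sequence if and only if its generators form a modular one, with the same bounds. Their later paper \cite{BHP20} also characterizes the minimality of a single orbit. In another direction, the theory has been carried over to nondiscrete groups \cite{Iv15,Iv18,SS}, which we do not consider here.

The next property in the hierarchy of \cite{HSWW2} is $\ell_2$-linear independence. It is more delicate because, without an upper bound, the series involved converge only conditionally. Answering a question of Weiss, Saliani \cite{Sal} proved that the integer translates of $\psi\in L^2(\R)$, in their usual order, are $\ell_2$-linearly independent if and only if the periodization of $|\wh\psi|^2$ is positive almost everywhere. Her proof rests on a correction theorem for Fourier series \cite{Kis}. Slami\'c \cite{Sla} obtained the analogue for Vilenkin groups and a partial result for Gabor systems. We know of no earlier characterization for $\Z^2$, or for general nonabelian groups.

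We will remove dual integrability from \cite[Th.~6]{BHP15}, separate its upper and lower bounds, and extend it to $\ell_2$-linear independence for all countable groups. We will then show that the literal extension of Saliani's theorem, with a prescribed order, is false already for $\Z^2$.

\subsection{Setting}

Let $E=\{x_n\}_{n\in X}$ be a countable family in a separable Hilbert space $\Hil$, with closed span $\Hil_E$. For $c$ in the space $\ell_0(X)$ of finitely supported sequences, write $Tc=\sum c_nx_n$. The Riesz and frame inequalities are
\begin{align}
A\|c\|^2&\le\|Tc\|^2\le B\|c\|^2, && c\in\ell_0(X),\label{R}\\
A\|u\|^2&\le\sum_{n}|\langle u,x_n\rangle|^2\le B\|u\|^2, && u\in\Hil_E,\label{F}
\end{align}
where $0<A,B<\infty$. The two upper inequalities are well known to be equivalent. The family is \emph{minimal} if it has a biorthogonal family. It is \emph{$\ell_2$-linearly independent} in a given order (that is, enumeration) of $X$ if $c=0$ is the only $c\in\ell_2(X)$ for which $\sum c_nx_n$ converges to $0$ in that order.

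We follow the conventions of \cite{BHP15}. Let $\lambda,\rho$ be the left and right regular representations of $\Gamma$. Let $\vn=\rho(\Gamma)''=\lambda(\Gamma)'$, with trace $\tau$ and associated spaces $L^p(\vn)$. The Fourier coefficients of $C\in L^1(\vn)$ are $\wh C(\gamma)=\tau(C\rho(\gamma))$, and $\wh C=C\delta_e$ when $C\in\vn$. A representation $\Pi$ is \emph{dual integrable} if, for all vectors $\varphi,\psi$, the numbers $\langle\varphi,\Pi(\gamma)\psi\rangle$ are the Fourier coefficients of some $[\varphi,\psi]\in L^1(\vn)$, called the bracket.

Let now $\Pi$ be an arbitrary unitary representation on $\Hil$. Denote by $\mathcal B$ the linear space of those $\psi$ such that $\{\langle\varphi,\Pi(\gamma)\psi\rangle\}_\gamma\in\ell_2(\Gamma)$ for all $\varphi\in\Hil$. By \cite[Th.~4.1]{BHPar}, a representation is dual integrable if and only if this space is dense. Hence
\[
\Hil_a=\overline{\mathcal B}
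\]
is the largest invariant subspace on which $\Pi$ is dual integrable. Let $P_a$ be the orthogonal projection onto it.

By \cite[Th.~4]{BHP15} there is a \emph{Helson map} on $\Hil_a$. This is a linear isometry $\iso$ from $\Hil_a$ into a space $L^2((\mathcal M,\nu),L^2(\vn))$ such that $\iso[\Pi(\gamma)\varphi]=\iso[\varphi]\rho(\gamma)^*$. Its range $\Kil$ is a right $\vn$-module, with inner product $\{\varPhi,\varPsi\}=\int\varPsi^*\varPhi\,d\nu\in L^1(\vn)$. For $C,D\in\vn$ one has
\[
\{\iso\varphi,\iso\psi\}=[\varphi,\psi],\qquad
\{\varPhi C,\varPsi D\}=D^*\{\varPhi,\varPsi\}C,\qquad
\tau(\{\varPhi,\varPhi\})=\|\varPhi\|^2 .
\]

For a countable family $\Phi=\{\varPhi_j\}_{j\in\ind}\subset\Kil$, the modular Riesz and frame inequalities are
\begin{align}
A\sum_j|C_j|^2&\le\Big\{\sum_j\varPhi_jC_j,\sum_j\varPhi_jC_j\Big\}\le B\sum_j|C_j|^2,\label{MR}\\
A\{\varPsi,\varPsi\}&\le\sum_j|\{\varPsi,\varPhi_j\}|^2\le B\{\varPsi,\varPsi\}.\label{MF}
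\end{align}
Here $\{C_j\}\subset\vn$ is finitely supported, and $\varPsi$ ranges over the closed submodule $\Kil_\Phi$ generated by $\Phi$. The upper inequality in \eqref{MF} includes the convergence of the series in $L^1(\vn)$. The lower one is required whenever the series converges there.

We say that $\Phi$ is \emph{modular minimal} if there are $\varPsi_k\in\Kil$ with $\{\varPsi_k,\varPhi_j\}=\delta_{jk}\Id$. A finite family $\Phi$ is \emph{linearly independent over $\vn$} if $\sum_j\varPhi_jC_j=0$, with $C_j\in\vn$, forces all the $C_j$ to vanish.

\subsection{Results}

Our main result is the following.

\begin{theo}\label{main}
Let $\Pi$ be any unitary representation of a countable group $\Gamma$ on a separable Hilbert space $\Hil$. For a countable family $\{\phi_j\}_{j\in\ind}\subset\Hil$, let
\[
E=\{\Pi(\gamma)\phi_j\}_{(\gamma,j)\in\Gamma\times\ind},\qquad
\Phi=\{\iso[P_a\phi_j]\}_{j\in\ind}.
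\]
\begin{itemize}
\item[i.] $E$ satisfies the upper inequality in \eqref{R} or \eqref{F} if and only if every $\phi_j$ lies in $\Hil_a$ and $\Phi$ satisfies the upper inequality in \eqref{MR} or \eqref{MF}, with the same $B$.
\item[ii.] $E$ satisfies the lower inequality in \eqref{R} if and only if $\Phi$ satisfies the lower inequality in \eqref{MR}, with the same $A$.
\item[iii.] $E$ satisfies the lower inequality in \eqref{F} if and only if $\Phi$ satisfies the lower inequality in \eqref{MF}, with the same $A$.
\item[iv.] $E$ is minimal if and only if $\Phi$ is modular minimal.
\item[v.] If $\ind$ is finite, $E$ is $\ell_2$-linearly independent in every order if and only if $\Phi$ is linearly independent over $\vn$.
\end{itemize}
\end{theo}

When $\Hil_a=\Hil$, items i, ii and iii together give \cite[Th.~6]{BHP15}. Items ii to v say in addition that the components of the generators in $\Hil_a^\perp$ play no role. For $\Gamma=\Z$, this phenomenon goes back to Kolmogorov's theorem on minimal stationary sequences \cite{Kol}. Items i to iv follow from the methods of \cite{BHP15} and one further lemma, and the substantial point is item v. For one generator it reads as follows.

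\begin{cor}\label{single}
The orbit $\{\Pi(\gamma)\psi\}_{\gamma\in\Gamma}$ is $\ell_2$-linearly independent in every order if and only if $[P_a\psi,P_a\psi]$ has trivial kernel.
\end{cor}

To prove item v we must turn an operator identity into a convergent scalar series. The usual way to rearrange a Fourier series starts from Fej\'er-type multipliers and rounds them at random, as in \cite{Rev} and, for hyperbolic groups and groups of polynomial growth, in \cite{MV}. Such multipliers are not available on an arbitrary group. In Section \ref{sec:null} we replace them by interpolation on a determinantal random set. This gives a rearrangement theorem, Theorem \ref{null}, in which no group appears. Theorem \ref{main} is deduced in Section \ref{sec:modules}.

It is natural to hope that ``every order'' can be replaced by one standard order, as in Saliani's theorem. In Section \ref{sec:order} we disprove this.

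\begin{theo}\label{counter}
Let $d\ge2$ and $F_N=\Omega_N\cap\Z^d$, where $\{\Omega_N\}$ is any sequence of origin-symmetric convex bodies whose inradii tend to infinity. For every $\eps>0$ there is $\psi\in L^2(\R^d)$ such that
\begin{itemize}
\item[i.] $\sum_{k\in\Z^d}|\wh\psi(\cdot+k)|^2$ vanishes on a subset of $\T^d$ of measure larger than $1-\eps$;
\item[ii.] if $c\in\ell_2(\Z^d)$ and $\sum_{k\in F_N}c_k\psi(\cdot-k)\to0$ in $L^2(\R^d)$, then $c=0$.
\end{itemize}
The same holds for $d=1$ and a suitable increasing sequence of finite sets $F_N$ exhausting $\Z$.
\end{theo}

So, for summation over cubes or over balls, positivity of the periodization characterizes $\ell_2$-linear independence if and only if $d=1$. Even on the line, Saliani's theorem depends on the order.

\section{Hilbert space setting and null series}\label{sec:null}

In this section $E=\{x_n\}_{n\in X}$ is an arbitrary countable family in $\Hil$.

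\subsection{The analysis operator}

Let $\Theta_Eu=\{\langle u,x_n\rangle\}_{n\in X}$, with domain
\[
\Dom_E=\big\{u\in\Hil_E:\{\langle u,x_n\rangle\}_n\in\ell_2(X)\big\}.
\]
This operator is closed and injective, but need not be densely defined. Let $V_E$ be the closed subspace of those $c\in\ell_2(X)$ for which there are $q^{(k)}\in\ell_0(X)$ with $q^{(k)}\to c$ and $Tq^{(k)}\to0$. If $c\in\ell_2(X)$ and $\sum c_nx_n=0$ in some order, then clearly $c\in V_E$. The following facts are standard.

\begin{lem}\label{analysis}
The lower inequalities in \eqref{R} and \eqref{F}, minimality, and the space $V_E$ depend only on the operator $\Theta_E$. Moreover $V_E=(\Ran\Theta_E)^\perp$.
\end{lem}

\begin{proof}
The lower inequality in \eqref{F} says that $A\|u\|^2\le\|\Theta_Eu\|^2$ on $\Dom_E$. Minimality says that $\Ran\Theta_E$ contains every $\delta_n$.

The lower inequality in \eqref{R} holds if and only if every $b\in\ell_2(X)$ equals $\Theta_Eu$ for some $u$ with $A\|u\|^2\le\|b\|^2$. For necessity, represent the bounded functional $Tc\mapsto\langle c,b\rangle$ by a vector $u\in\Hil_E$. For sufficiency, take $b=c$ and use $\|c\|^2=\langle Tc,u\rangle$.

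Finally, the orthogonal complement of the graph of $T$ in $\ell_2(X)\oplus\Hil_E$ is $\{(-\Theta_Eu,u):u\in\Dom_E\}$. So $(c,0)$ lies in the closure of that graph exactly when $c\perp\Ran\Theta_E$.
\end{proof}

\subsection{Determinantal interpolation}

We need a random set on which a given subspace interpolates stably, and which at the same time samples vector sums accurately. A determinantal set does both. Item i below is the expectation formula of Mutn\'y, Derezi\'nski and Krause \cite{MDK}, and item ii comes from the usual determinantal correlations. We include the short proof. For a matrix $L$, we write $L_\Lambda$ for its principal submatrix on $\Lambda$, with $\det L_\emptyset=1$.

\begin{lem}\label{dpp}
Let $S$ be finite, and let $0\le L\le I$ be a matrix on $\ell_2(S)$ with all $L_{nn}\ge p>0$. Choose $\Lambda\subset S$ with probability $\det L_\Lambda/\det(I+L)$, and put $m_n=\one_\Lambda(n)/\Pr(n\in\Lambda)$. Then $0\le m_n\le2/p$, and
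\begin{itemize}
\item[i.] $\Ex\,\langle L_\Lambda^{-1}a_\Lambda,a_\Lambda\rangle\le\|a\|^2$ for all $a\in\ell_2(S)$;
\item[ii.] $\Ex\,\|\sum_{n\in S}(m_n-1)y_n\|^2\le\frac2p\sum_{n\in S}\|y_n\|^2$ for all $\{y_n\}\subset\Hil$.
\end{itemize}
\end{lem}

\begin{proof}
Every matrix $Y$ satisfies $\sum_\Lambda\det Y_\Lambda=\det(I+Y)$. So we have a probability distribution, and $L_\Lambda$ is almost surely invertible. Let $K=L(I+L)^{-1}$, and note that $K\ge L/2$. For $Z=\operatorname{diag}(z_n)$,
\[
\Ex\prod_{n\in\Lambda}(1+z_n)=\frac{\det(I+(I+Z)L)}{\det(I+L)}=\det(I+ZK).
\]
Comparing coefficients gives $\Pr(n\in\Lambda)=K_{nn}\ge p/2$, and shows that the covariance of $\one_\Lambda(n)$ and $\one_\Lambda(k)$ is $\delta_{nk}K_{nn}-|K_{nk}|^2$. The left side of ii therefore equals
\[
\sum_n\frac{\|y_n\|^2}{K_{nn}}-\sum_{n,k}|K_{nk}|^2\Big\langle\frac{y_n}{K_{nn}},\frac{y_k}{K_{kk}}\Big\rangle .
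\]
The double sum is nonnegative by the Schur product theorem, which proves ii.

The determinant of $(L+aa^*)_\Lambda$ is always nonnegative. When $L_\Lambda$ is invertible it equals $(1+\langle L_\Lambda^{-1}a_\Lambda,a_\Lambda\rangle)\det L_\Lambda$. Summing over $\Lambda$, we get
\[
1+\Ex\langle L_\Lambda^{-1}a_\Lambda,a_\Lambda\rangle\le\frac{\det(I+L+aa^*)}{\det(I+L)}=1+\langle(I+L)^{-1}a,a\rangle\le1+\|a\|^2.\qedhere
\]
\end{proof}

\subsection{Rearrangements}

\begin{theo}\label{null}
Let $E$ be bounded, and let $P$ be the orthogonal projection onto $V_E$. Suppose that $\langle P\delta_n,\delta_n\rangle\ge p>0$ for all $n\in X$. Then, for every $c$ in a dense $G_\delta$ subset of $V_E$, the series $\sum c_nx_n$ converges to $0$ in some order.
\end{theo}

The new part of the proof is Step 1. Steps 2 and 3 adapt classical arguments on the Steinitz theorem in Hilbert spaces, see \cite{KK}.

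\begin{proof}
We may assume that $X$ is infinite and $\|x_n\|\le1$. For finite $F\subset X$ and $t\geq1$, let $W_t(F)$ be the set of finitely supported $m:X\to[0,t]$ that equal $1$ on $F$. Fix $t=2/p$ and nonempty finite sets $X_k$ increasing to $X$. The sets
\[
O_k=\{c\in V_E:\|T(mc)\|<1/k\ \text{ for some }m\in W_t(X_k)\}
\]
are open in $V_E$.

\smallskip
\emph{Step 1: each $O_k$ is dense.} Let $c\in V_E$ and $\eta>0$. Choose a finite $F\supset X_k$ with $\|\one_{X\setminus F}\,c\|<\eta$. Then choose $q\in\ell_0(X)$ with
\[
\|q-c\|<\eta/\sqrt{|F|},\qquad\|Tq\|<\eta .
\]
Put $S=(\operatorname{supp}q)\setminus F$ and $a=(q-c)|_S$, and note that $\|\one_Sq\|<2\eta$.

Apply Lemma \ref{dpp} to the compression $L$ of $P$ to $\ell_2(S)$. By Markov's inequality there is one set $\Lambda\subset S$, with $L_\Lambda$ invertible, such that
\[
\langle L_\Lambda^{-1}a_\Lambda,a_\Lambda\rangle\le3\eta^2/|F|,\qquad
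\Big\|\sum_{n\in S}(m_n-1)q_nx_n\Big\|^2\le12\,t\eta^2 .
\]
Extend $L_\Lambda^{-1}a_\Lambda$ by zero to $X$ and set $g=P(L_\Lambda^{-1}a_\Lambda)\in V_E$. Then $g=a$ on $\Lambda$, and $\|g\|^2=\langle L_\Lambda^{-1}a_\Lambda,a_\Lambda\rangle$. Thus $c'=c+g\in V_E$ satisfies
\[
c'=q\ \text{ on }\Lambda,\qquad\|c'-c\|\le2\eta,\qquad\|c'-q\|\le3\eta/\sqrt{|F|}.
\]
Extend $m$ by $1$ on $F$ and by $0$ outside $F\cup S$, so that $m\in W_t(X_k)$. Since $m$ vanishes on $S\setminus\Lambda$,
\[
mc'=q+\one_F(c'-q)+\one_S(m-1)q .
\]
As $\|T(\one_Fb)\|\le\sqrt{|F|}\,\|b\|$ for all $b$, we obtain $\|T(mc')\|\le(4+\sqrt{12t})\eta$. So $c'\in O_k$ when $\eta$ is small, and $O_k$ is dense.

By Baire's theorem $\bigcap_kO_k$ is a dense $G_\delta$. Fix $c$ in it, and take $m^{(k)}\in W_t(X_k)$ with $T(m^{(k)}c)\to0$.

\smallskip
\emph{Step 2: for every finite $F$, the closure of $\{T(mc):m\in W_1(F)\}$ contains $0$.} This set is convex. If the claim fails, there are $u\in\Hil$ and $\eps>0$ such that the numbers $h_n=\operatorname{Re}\langle c_nx_n,u\rangle$ satisfy $\sum m_nh_n\le-\eps$ for all $m\in W_1(F)$. Taking the supremum over $m$ gives
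\[
\sum_{n\in F}h_n+\sum_{n\notin F}h_n^+\le-\eps .
\]
In particular $\sum h_n^+<\infty$. Once $X_k\supset F$, it follows that
\[
\sum_nm_n^{(k)}h_n\le-\eps+t\sum_{n\notin X_k}h_n^+ .
\]
The left side tends to $0$ and the right side to $-\eps$, a contradiction.

\smallskip
\emph{Step 3: the order.} Given $m\in W_1(F)$, form a finite set $Y\supset F$ by including each $n$ independently with probability $m_n$. Then
\[
\Ex\|T(\one_Yc)\|^2\le\|T(mc)\|^2+\sum_{n\notin F}|c_n|^2 .
\]
By Step 2 we can therefore choose, inductively, finite sets $Y_k$ increasing to $X$ such that $s_k=T(\one_{Y_k}c)\to0$.

The vectors $c_nx_n$, for $n\in Y_{k+1}\setminus Y_k$, together with the extra vector $s_k-s_{k+1}$, add up to zero. At every stage the unused vectors add up to minus the current partial sum, so one of them has nonpositive real inner product with that sum. List them by always taking such a vector. Every partial sum then has squared norm at most
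\[
\sum_{n\notin Y_k}|c_n|^2+\|s_k-s_{k+1}\|^2 .
\]
Deleting the extra vector changes a partial sum by at most $\|s_k-s_{k+1}\|$. Now enumerate $Y_1$ and then the successive blocks $Y_{k+1}\setminus Y_k$ in these orders. The resulting series converges to $0$.
\end{proof}

\section{Unitary orbits and Hilbert modules}\label{sec:modules}

We return to the notation of Theorem \ref{main}. Write $X=\Gamma\times\ind$, $x_{(\gamma,j)}=\Pi(\gamma)\phi_j$, $\varPhi_j=\iso[P_a\phi_j]$ and $E_a=\{P_ax_n\}_{n\in X}$. Thus $E_a$ is the system of orbits of the vectors $P_a\phi_j$. We let $\lambda$ act on $\ell_2(X)$ through the first variable.

\subsection{Reduction to the dual integrable part}

\begin{lem}\label{reduction}
$\Dom_E=\Dom_{E_a}$ and $\Theta_E=\Theta_{E_a}$.
\end{lem}

\begin{proof}
The projection onto $\Hil_E$ commutes with $\Pi$. Hence it preserves $\mathcal B$, and so it commutes with $P_a$. It follows that $\Hil_{E_a}=\Hil_E\cap\Hil_a$. For $u\in\Hil_a$ we have $\langle u,x_n\rangle=\langle u,P_ax_n\rangle$, so it only remains to see that $\Dom_E\subset\Hil_a$.

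The operator $\Theta_E$ is closed, injective and densely defined on $\overline{\Dom_E}$, and $\Theta_E\Pi(\gamma)=\lambda(\gamma)\Theta_E$. Its polar decomposition gives an isometry $U:\overline{\Dom_E}\to\ell_2(X)$ that intertwines $\Pi$ and $\lambda$. The orbit of $U^*\delta_n$ is the image under $U^*$ of an orthonormal system, so $U^*\delta_n\in\mathcal B$. These vectors span a dense subspace of $\overline{\Dom_E}$.
\end{proof}

We will use the following approximation. By Kaplansky's density theorem, every $C\in\vn$ is the strong$^*$ limit of a bounded sequence $C^{(k)}$ of trigonometric polynomials, that is, of finite combinations of the $\rho(\gamma)$. Since $\|\varPhi Y\|^2=\tau(\{\varPhi,\varPhi\}YY^*)$, we then have
\begin{equation}\label{kap}
\wh{C^{(k)}}\to\wh C\ \text{ in }\ell_2(\Gamma),\qquad
\varPhi C^{(k)}\to\varPhi C\ \text{ for all }\varPhi\in\Kil .
\end{equation}
Also, if $c\in\ell_0(X)$ and $C_j=\sum_\gamma c(\gamma,j)\rho(\gamma)^*$, then
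\begin{equation}\label{dict}
\iso[P_aTc]=\sum_j\varPhi_jC_j,\qquad\|c\|^2=\sum_j\tau(|C_j|^2).
\end{equation}
In particular $\iso(\Hil_{E_a})=\Kil_\Phi$.

\begin{lem}\label{relation}
Let $\ind$ be finite, let $C_j\in\vn$, and put $c(\gamma,j)=\wh{C_j}(\gamma)$. Then $c\in V_E$ if and only if $\sum_j\varPhi_jC_j=0$.
\end{lem}

\begin{proof}
By Lemmas \ref{analysis} and \ref{reduction} we may assume $E\subset\Hil_a$. Let $\varphi=\iso^{-1}\sum_j\varPhi_jC_j\in\Hil_E$. By \eqref{kap} and \eqref{dict} there are $q^{(k)}\in\ell_0(X)$ with $q^{(k)}\to c$ and $Tq^{(k)}\to\varphi$. Hence $\langle\varphi,u\rangle=\langle c,\Theta_Eu\rangle$ for all $u\in\Dom_E$, and $c\in V_E$ if and only if $\varphi\perp\Dom_E$.

Since $\ind$ is finite, $\Dom_E$ contains the projection of $\mathcal B$ onto $\Hil_E$. This projection is dense in $\Hil_E$, so $\varphi\perp\Dom_E$ means $\varphi=0$.
\end{proof}

\subsection{The modular characterizations}

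\begin{proof}[Proof of Theorem \ref{main}]
If $E$ satisfies an upper inequality, then every $\phi_j$ is in $\mathcal B$. Together with Lemmas \ref{analysis} and \ref{reduction}, this reduces items i to iv to the case $E\subset\Hil_a$. There we use the positivity argument of \cite[\S5.2]{BHP15}: a selfadjoint $D\in L^1(\vn)$ is positive as soon as $\tau(Y^*DY)\ge0$ for all $Y\in\vn$. To see this, take for $Y$ the spectral projection of $D$ on $(-\infty,0)$.

Fix one of the two inequalities in \eqref{MR}, and let $D(C)$ be the difference of its two sides. By \eqref{dict} and \eqref{kap}, the corresponding inequality in \eqref{R} is equivalent to $\tau(D(C))\ge0$ for all finitely supported $C=\{C_j\}\subset\vn$. Since $D(CY)=Y^*D(C)Y$, this is in turn equivalent to $D(C)\ge0$ for all such $C$.

Next let $u\in\Hil_E$ and $\varPsi=\iso u$. The Fourier coefficients of $\{\varPsi,\varPhi_j\}$ are $\langle u,\Pi(\gamma)\phi_j\rangle$. By Plancherel's theorem, $u\in\Dom_E$ if and only if $\sum_j|\{\varPsi,\varPhi_j\}|^2$ converges in $L^1(\vn)$, and then the trace of this sum is $\|\Theta_Eu\|^2$. The set of such $\varPsi$ is stable under $\varPsi\mapsto\varPsi Y$. The difference $D(\varPsi)$ of the two sides of either inequality in \eqref{MF} satisfies $D(\varPsi Y)=Y^*D(\varPsi)Y$. So the same argument matches each inequality in \eqref{F} with the corresponding one in \eqref{MF}. This proves i, ii and iii.

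For iv, note that $\{\iso u,\varPhi_j\}=\delta_{jk}\Id$ holds for all $j$ if and only if $\{\langle u,x_n\rangle\}_n=\delta_{(e,k)}$. If such vectors $u$ exist for all $k$, their orbits are biorthogonal to $E$. The converse is immediate.

We turn to v, where $E$ is no longer assumed to lie in $\Hil_a$. The space $V_E=(\Ran\Theta_E)^\perp$ is $\lambda$-invariant. Hence the projection $P$ onto it is a matrix $(P_{ji})_{j,i\in\ind}$ with entries in $\lambda(\Gamma)'=\vn$.

Suppose that $\Phi$ is linearly independent over $\vn$. The vector $P\delta_{(e,i)}\in V_E$ has components $\wh{P_{ji}}$, so Lemma \ref{relation} gives $\sum_j\varPhi_jP_{ji}=0$ for each $i$. Thus $P=0$ and $V_E=\{0\}$. Therefore $E$ is $\ell_2$-linearly independent in every order.

Suppose instead that $\sum_j\varPhi_jC_j=0$, with the $C_j\in\vn$ not all zero. Let $\ind_0=\{j:C_j\ne0\}$, let $E_0$ be the subsystem of $E$ indexed by $\Gamma\times\ind_0$, and let $P_0$ be the projection onto $V_{E_0}$. By Lemma \ref{relation} applied to $E_0$, the sequence $\{\wh{C_j}(\gamma)\}$ belongs to $V_{E_0}$. So for each $j\in\ind_0$ there is $\gamma$ with $P_0\delta_{(\gamma,j)}\neq0$. By invariance, $\|P_0\delta_{(\gamma,j)}\|$ does not depend on $\gamma$. As $\ind_0$ is finite, $E_0$ satisfies the hypotheses of Theorem \ref{null}.

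We obtain a nonzero square summable $c$ and an order of $\Gamma\times\ind_0$ in which $\sum c_nx_n=0$. Interleaving the remaining indices, with zero coefficients, gives an order in which $E$ is not $\ell_2$-linearly independent.
\end{proof}

\begin{proof}[Proof of Corollary \ref{single}]
Let $W=[P_a\psi,P_a\psi]$. Then $\|\iso[P_a\psi]C\|=\|W^{1/2}C\|_2$. This vanishes for some nonzero $C\in\vn$ exactly when the projection onto the kernel of $W$ is nonzero.
\end{proof}

\begin{rem}
Item v is false for infinite $\ind$, even when $\Gamma$ is trivial. An orthonormal basis $\{u_j\}$ together with $\sum2^{-j}u_j$ is linearly independent, but it is $\ell_2$-linearly dependent in every order.
\end{rem}

\section{Integer translations in a prescribed order}\label{sec:order}

Let $e_k(x)=e^{2\pi ik\cdot x}$ on $\T^d$. Let $\{F_N\}$ be a sequence of finite symmetric subsets of $\Z^d$, and put $S_Nf=\sum_{k\in F_N}\wh f(k)e_k$. For a finite symmetric $Q\subset\Z^d$, the Dirichlet kernel $D_Q=\sum_{k\in Q}e_k$ is real. We write $\|f\|_{1,\infty}=\sup_{\beta>0}\beta\,|\{|f|>\beta\}|$.

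\begin{defi}
A finite symmetric set $Q\subset\Z^d$ is a \emph{pattern} of $\{F_N\}$ if, for every finite $K\subset\Z^d$, there are an index $N$ and a nonsingular integer matrix $M$ such that
\begin{equation}\label{pattern}
Mk+l\in F_N\iff k\in Q\qquad(k,l\in K).
\end{equation}
We call $\{F_N\}$ \emph{irregular} if $\|D_Q\|_{1,\infty}$ is unbounded as $Q$ ranges over its patterns.
\end{defi}

\subsection{Partial sums and random walks}

For an irregular sequence, $S_N\varphi$ can be of size one on a large set while $\|\varphi\|_1$ is tiny. For square sums this is the divergence in measure found by Getsadze and Konyagin, see \cite{Kon}. We need more, namely that a sum of such functions can be close in measure to a prescribed character. We get this by using them as the steps of a recurrent random walk, and stopping the walk separately at each point of $\T^d$.

We use the theorem of Chung and Fuchs \cite{CF} in the following form. Let $\sigma$ be a symmetric law on $\R$ whose characteristic function $\chi$ satisfies $\sup_{r<1}\int_{-1}^1(1-r\chi(t))^{-1}dt=\infty$. Then the random walk with step law $\sigma$, started at $0$, almost surely visits every neighborhood of every point in the support of $\sigma$.

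\begin{prop}\label{steer}
Let $\{F_N\}$ be irregular, let $m\in\Z^d$ and let $\eps>0$. There are finitely many indices $N_j$ and trigonometric polynomials $\varphi_j$ such that
\[
\sum_j\|\varphi_j\|_1^{1/2}<\eps,\qquad
\Big|\Big\{\big|e_m-\sum_jS_{N_j}\varphi_j\big|>\eps\Big\}\Big|<\eps .
\]
\end{prop}

\begin{proof}
\emph{Step 1: the steps of the walk.} For a nonempty pattern $Q$, let
\[
\theta(s)=\int_{\T^d}(1-\cos(sD_Q))\,dx .
\]
The quotient $\theta(s)/s$ tends to $0$ as $s\to0^+$ and as $s\to\infty$. So it attains its maximum $\kappa=\kappa_Q>0$ at some $s_0>0$. For $\beta>0$,
\[
\tfrac12|\{|D_Q|>\beta\}|
\le\int_{\T^d}\Big(1-\frac{\sin(2D_Q/\beta)}{2D_Q/\beta}\Big)dx
=\frac\beta2\int_0^{2/\beta}\theta(s)\,ds\le\frac\kappa\beta .
\]
Hence $\kappa_Q\ge\frac12\|D_Q\|_{1,\infty}$, and $\kappa_Q$ is unbounded over the patterns.

Consider the random measure $\mu=s_0\sum_{i=1}^n\pm\delta_{z_i}$. Here $n$ is Poisson with mean $1/\theta(s_0)$, the signs are fair, the $z_i$ are uniform in $\T^d$, and all of these are independent. Its total variation satisfies
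\[
\Ex\|\mu\|\le s_0/\theta(s_0)=1/\kappa .
\]
For every fixed $x$, the real random variable $(D_Q*\mu)(x)$ has the same symmetric law $\sigma_Q$. Its characteristic function is $\chi_Q(t)=\exp(-\theta(ts_0)/\theta(s_0))$. By the choice of $s_0$,
\begin{equation}\label{char}
\chi_Q(t)\ge e^{-|t|}\ge1-|t|,\qquad\chi_Q(1)=e^{-1}.
\end{equation}

The first inequality shows that the laws $\sigma_Q$ are tight. Choose a sequence of patterns along which $\kappa_Q\to\infty$ and $\sigma_Q$ converges weakly to a law $\sigma$. The characteristic function $\chi$ of $\sigma$ also satisfies \eqref{char}. So the support of $\sigma$ contains a point $h\neq0$. Moreover $1-r\chi(t)\le1-r+|t|$ for $0<r<1$, so the Chung--Fuchs theorem applies.

Let $\eta=\eps/4$ and $\Delta=(1-\eta,1+\eta)$. There is $J$ such that the walk with steps distributed as $\xi/h$, where $\xi\sim\sigma$, enters $\Delta$ within $J$ steps with probability larger than $1-\eta$. This event is an open condition on the $J$ steps. Hence the same is true with $\sigma_Q$ in place of $\sigma$, for all $Q$ far enough along our sequence. Fix such a $Q$ with $\kappa\geq1$ so large that
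\begin{equation}\label{kappa}
J\kappa^{-1/2}<\eta,\qquad J\big(2\cdot3^d|h|^{-1}\kappa^{-1/2}\big)^{1/2}<\eps .
\end{equation}

\smallskip
\emph{Step 2: stopping the walk.} For $0\le j\le J$, let $U_j(y)$ be the probability that the walk with steps $\xi/h$, $\xi\sim\sigma_Q$, started at $y$, avoids $\Delta$ at the times $0,\dots,J-j$. Then
\[
U_0(0)<\eta,\qquad U_J=\one_{\R\setminus\Delta},\qquad
U_j(y)=\one_{\R\setminus\Delta}(y)\,\Ex\,U_{j+1}(y+\xi/h).
\]
Fix a trigonometric polynomial $v$ with $\wh v=1$ on $Q$ and $\|v\|_1\le3^d$, for instance a product of de la Vall\'ee Poussin kernels.

We construct real measurable functions $f_0=0,f_1,\dots,f_J$ on $\T^d$. Given $f_j$, let $B_j=\{f_j\notin\Delta\}$. Take a Fej\'er mean $a_j$ of $\one_{B_j}$, so that $0\le a_j\le1$, with
\[
\|a_j-\one_{B_j}\|_1\le\frac{\eta^2|h|}{2J\|D_Q\|_\infty}.
\]
Choose $N_j$ and $M_j$ as in \eqref{pattern}, for a set $K$ that contains the spectra of $v$ and of $e_ma_j$. For a realization $\mu_j$ of $\mu$, put
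\[
Y_j(x)=h^{-1}(D_Q*\mu_j)(M_j^{\mathsf T}x),\qquad f_{j+1}=f_j+\one_{B_j}Y_j .
\]
For each $x$, the mean of $U_{j+1}(f_{j+1}(x))$ over $\mu_j$ equals $U_j(f_j(x))$. (Both vanish when $x\notin B_j$.) By Fubini's theorem we can therefore fix $\mu_j$ so that
\[
\int U_{j+1}(f_{j+1})\,dx+\kappa^{1/2}\|\mu_j\|\le\int U_j(f_j)\,dx+\kappa^{-1/2}.
\]
In particular $\|\mu_j\|\le2\kappa^{-1/2}\le2$. After $J$ steps we have, by \eqref{kappa},
\[
|\{f_J\notin\Delta\}|=\int U_J(f_J)\,dx\le U_0(0)+J\kappa^{-1/2}<2\eta .
\]
Since $\|Y_j\|_\infty\le2\|D_Q\|_\infty/|h|$, we also have $\|f_J-\sum_{j<J}a_jY_j\|_1\le\eta^2$. By Chebyshev's inequality,
\begin{equation}\label{near}
\Big|\Big\{\big|1-\sum_{j<J}a_jY_j\big|>2\eta\Big\}\Big|<3\eta .
\end{equation}

\smallskip
\emph{Step 3: the polynomials.} Define
\[
\varphi_j(x)=h^{-1}e_m(x)\,a_j(x)\,(v*\mu_j)(M_j^{\mathsf T}x).
\]
The map $x\mapsto M_j^{\mathsf T}x$ preserves the measure of $\T^d$, so $\|\varphi_j\|_1\le2\cdot3^d|h|^{-1}\kappa^{-1/2}$. By \eqref{kappa} this gives the first assertion.

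The polynomial $\varphi_j$ is a combination of the characters $e_{M_jk+l}$, with $k$ in the spectrum of $v$ and $l$ in that of $e_ma_j$. By \eqref{pattern}, $S_{N_j}$ keeps exactly the terms with $k\in Q$, where $\wh v(k)=1$. Hence $S_{N_j}\varphi_j=e_ma_jY_j$, and the second assertion follows from \eqref{near}.
\end{proof}

\subsection{Construction of the weight}

\begin{prop}\label{weight}
Let $\{F_N\}$ be irregular and let $0<\eps<1$. There are a set $Z\subset\T^d$ with $|Z|>1-\eps$, and a function $w\in L^1(\T^d)$ with $w=0$ on $Z$ and $w\ge1$ off $Z$, with the following property. If $f\in L^2(\T^d)$ vanishes off $Z$ and $\sup_N\int|S_Nf|^2w<\infty$, then $f=0$.
\end{prop}

\begin{proof}
Let $\{m_l\}_{l\ge1}$ list each point of $\Z^d$ infinitely often, and let $\eps_l=2^{-l-1}\eps$. Apply Proposition \ref{steer} to $m_l$ and $\eps_l$, obtaining $N_{l,j}$ and $\varphi_{l,j}$, and discard any zero polynomials. Write $t_{l,j}=\|\varphi_{l,j}\|_1^{1/2}$ and $g_l=\sum_jS_{N_{l,j}}\varphi_{l,j}$. Set
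\[
Z=\bigcap_l\{|e_{m_l}-g_l|\le\eps_l\}\cap\bigcap_{l,j}\{|\varphi_{l,j}|\le t_{l,j}\},\qquad
w=\one_{Z^c}\Big(1+\sum_{l,j}\frac{|\varphi_{l,j}|}{t_{l,j}}\Big).
\]
Then $|Z^c|<\sum_l\eps_l+\sum_{l,j}t_{l,j}<\eps$, and $\int w\le1+\sum_{l,j}t_{l,j}<\infty$.

Let $f$ be as in the statement, and let $b^2=\sup_N\int|S_Nf|^2w$. We have $\int_{Z^c}|\varphi_{l,j}|^2/w\le t_{l,j}^3\le t_{l,j}^2$. Splitting the integral into $Z$ and $Z^c$, we get for every $N$
\[
|\langle S_Nf,\varphi_{l,j}\rangle|\le t_{l,j}\,(\|f\|_2+b).
\]
Since $f$ vanishes off $Z$ and each $S_N$ is selfadjoint,
\[
|\wh f(m_l)|\le|\langle f,e_{m_l}-g_l\rangle|+\sum_j|\langle S_{N_{l,j}}f,\varphi_{l,j}\rangle|\le\eps_l\,(2\|f\|_2+b).
\]
Every frequency occurs for arbitrarily large $l$, so $f=0$.
\end{proof}

\subsection{Summation over convex bodies}

The hypothesis $d\ge2$ enters through the next lemma.

\begin{lem}\label{convex}
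Let $\Omega\subset\R^d$, $d\ge2$, be an origin-symmetric convex body, and let $g=\wh{\one_\Omega}$. Then $\|g\|_{1,\infty}=\infty$.
\end{lem}

\begin{proof}
Assume that $|\{|g|>\beta\}|\le C/\beta$ for all $\beta>0$. We distinguish two cases.

\smallskip
\emph{Case 1: $\Omega$ has a face of positive $(d-1)$-volume.} After a rotation this face is $\{b\}\times\Sigma$, with $b>0$. Fix $\xi\in\R^{d-1}$ and let
\[
G(s)=\int\one_\Omega(s,y)e^{-2\pi i\xi\cdot y}\,dy .
\]
By convexity $G$ is continuous on $[-b,b]$. It has bounded variation, because every line meets $\Omega$ in an interval. It vanishes outside $[-b,b]$, and $G(b)=\overline{G(-b)}=\wh{\one_\Sigma}(\xi)$. So the derivative of $G$ is $G(-b)\delta_{-b}-G(b)\delta_b+\varsigma$, where $\varsigma$ is a finite measure without atoms. Thus
\[
2\pi it\,g(t,\xi)=-2i\operatorname{Im}\big(G(b)e^{-2\pi ibt}\big)+\wh\varsigma(t).
\]
By Wiener's theorem, $R^{-1}\int_0^R|\wh\varsigma|^2\to0$ as $R\to\infty$. If $G(b)\ne0$, it follows that $2\pi t|g(t,\xi)|>|G(b)|/2$ on a set of $t>0$ of lower density at least $2/3$. Therefore
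\[
\liminf_{\beta\to0}\ \beta\,|\{t:|g(t,\xi)|>\beta\}|\ge|\wh{\one_\Sigma}(\xi)|/(6\pi).
\]
Integrating in $\xi$ and using Fatou's lemma gives $\wh{\one_\Sigma}\in L^1(\R^{d-1})$. This is impossible, since $\one_\Sigma$ does not agree almost everywhere with a continuous function.

\smallskip
\emph{Case 2: all faces have zero $(d-1)$-volume.} For a unit vector $\omega$, let $\alpha_\omega(s)$ be the volume of the section $\Omega\cap\{y\cdot\omega=s\}$. This function is even and continuous on $\R$. By Brunn's theorem, $\alpha_\omega^{1/(d-1)}$ is concave on its support. Hence $\alpha_\omega$ is absolutely continuous and $\|\alpha_\omega'\|_1=2\alpha_\omega(0)$.

If $\omega_k\to\omega$, then $\alpha_{\omega_k}\to\alpha_\omega$ pointwise, and by concavity $\alpha_{\omega_k}'\to\alpha_\omega'$ almost everywhere. The $L^1$ norms of the derivatives converge as well, so the derivatives converge in $L^1$. Thus $\{\alpha_\omega'\}_\omega$ is compact in $L^1(\R)$, and the Riemann--Lebesgue lemma holds uniformly on it. Since $2\pi ir\,g(r\omega)=\wh{\alpha_\omega'}(r)$, we conclude that $g(x)=o(1/|x|)$ as $|x|\to\infty$.

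Our assumption gives $\int_{\{|g|\le\beta\}}|g|^2\le2C\beta$. Therefore $\int_{|x|>r}|g|^2=o(1/r)$. By Plancherel's theorem, as $y\to0$,
\begin{align*}
|\Omega\,\triangle\,(\Omega+y)|&\le4\pi^2\int|g(x)|^2\min(|x||y|,1)^2\,dx\\
&=8\pi^2|y|^2\int_0^{1/|y|}r\int_{|x|>r}|g|^2\,dx\,dr=o(|y|).
\end{align*}
But for a fixed $y$ longer than the diameter of $\Omega$, and for all $n$, we have $2|\Omega|\le n\,|\Omega\,\triangle\,(\Omega+y/n)|$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
We first show that $F_N=\Omega_N\cap\Z^d$ is irregular. By John's theorem there are invertible matrices $G_N$ such that $G_N^{-1}\Omega_N$ contains the unit ball and lies in the ball of radius $\sqrt d$. As the inradii tend to infinity, $\|G_N^{-1}\|\to0$. By Blaschke's selection theorem, along a subsequence $G_N^{-1}\Omega_N$ converges to a symmetric convex body $\Omega$.

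Let $R>0$ be such that no lattice point lies on the boundary of $R\Omega$. This excludes only countably many $R$. Let $M_N$ be obtained by rounding the entries of $G_N/R$ to integers. Then $G_N^{-1}M_N\to R^{-1}I$, so $M_N$ is eventually nonsingular, and
\[
G_N^{-1}(M_Nk+l)\to k/R\qquad(k,l\in\Z^d).
\]
The limit is not on the boundary of $\Omega$. Hence, for any finite $K$, condition \eqref{pattern} holds with $Q_R=R\Omega\cap\Z^d$ for all large $N$ in the subsequence. So $Q_R$ is a pattern.

The Riemann sums $R^{-d}D_{Q_R}(x/R)$ converge to $\wh{\one_\Omega}(x)$ as $R\to\infty$. By Fatou's lemma, for each $\beta>0$,
\[
\liminf_{R\to\infty}\ \beta R^d\,\big|\{x\in\T^d:|D_{Q_R}(x)|>\beta R^d\}\big|\ge\beta\,\big|\{|\wh{\one_\Omega}|>\beta\}\big| .
\]
Lemma \ref{convex} now gives $\|D_{Q_R}\|_{1,\infty}\to\infty$, as required.

For $d=1$, let $Q_n=\{0,\pm3,\dots,\pm3^n\}$. By lacunarity $\|D_{Q_n}\|_4\le C\|D_{Q_n}\|_2$, so the Paley--Zygmund inequality gives $\|D_{Q_n}\|_{1,\infty}\ge c\sqrt n$ for some $c>0$. Let $\{Q^{(N)}\}$ list each $Q_n$ infinitely often, and define inductively
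\[
F_N=(2b_N+1)Q^{(N)}+\{-b_N,\dots,b_N\},
\]
where $b_N\ge N$ is so large that $F_{N-1}\subset[-b_N,b_N]$. These sets increase to $\Z$. Every $Q_n$ is a pattern, with $M=2b_N+1$, so this sequence is irregular too.

In both cases take $Z$ and $w$ from Proposition \ref{weight}, and define $\psi$ by $\wh\psi=w^{1/2}\one_{[0,1)^d}$. The periodization of $|\wh\psi|^2$ is $w$, which proves i. For $c\in\ell_2(\Z^d)$ and $f=\sum c_ke_{-k}$, the symmetry of $F_N$ gives
\[
\Big\|\sum_{k\in F_N}c_k\psi(\cdot-k)\Big\|_2^2=\int_{\T^d}|S_Nf|^2w .
\]
Suppose that this tends to $0$. Since $S_Nf\to f$ in $L^2(\T^d)$ and $w\ge1$ off $Z$, the function $f$ vanishes off $Z$. Proposition \ref{weight} then gives $f=0$, which proves ii.
\end{proof}

\begin{rem}
The last computation uses only the bracket of $\psi$. Taking $|\mathcal Z\phi|^2=w$, where $\mathcal Z$ is the Zak transform, we get a window $\phi\in L^2(\R)$ whose Zak transform vanishes on most of the unit square, while its Gabor system on $\Z^2$ is $\ell_2$-linearly independent for summation over squares. This answers in the negative the Gabor version of the problem, considered in \cite{Sla}.

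Also, since $w$ is integrable, $Z$ supports no nonzero function with $\sup_N\|S_Nf\|_\infty<\infty$. So the statement on Fourier series behind \cite{Sal} is itself false for cubes and balls when $d\geq2$. This is consistent with the correction theorems of \cite{KP} in several variables, where the corrected set need not be contained in the original one.
\end{rem}

\begin{rem}
Theorem \ref{counter} covers all symmetric convex summation methods, but not all orders. We do not know whether $\Z^d$, for $d\ge2$, has some other order for which Saliani's characterization holds for every $\psi$.
\end{rem}

\end{document}
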